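\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=470pt,textheight=670pt]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ddr}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{asmp}{Assumption}

\begin{document}

\title{Bounded densities in optimal evolution with congestion:\\ a direct proof via diffusion competitors and level sets}
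\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $L^\infty$ bounds of Lavenant and Santambrogio for curves of measures which minimize the sum of a kinetic energy, a potential energy and a congestion cost. The minimizer is compared with the curve obtained by letting its high densities diffuse for a short time. This gives an ordinary differential inequality for a bounded quantity which measures the mass above a given level, and one iteration on the levels concludes. The variational problem is neither discretized nor regularized, and its optimality system is not used. The same argument yields the interior bound, the bound up to the final time and the weak congestion case.
\end{abstract}

\tableofcontents

\section{Introduction}

A population occupies a convex domain $\Omega\subset\R^d$ with a given distribution $\overline{\rho_0}$. It moves during a time interval $[0,T]$, and pays both for its speed and for being concentrated. Its optimal evolution is a curve of probability measures which starts from $\overline{\rho_0}$ and minimizes
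\begin{equation}\label{eq:intro}
\int_0^T\frac12|\dot\rho_t|^2\ddr t+\int_0^T\!\!\int_\Omega\big(f(\rho_t)+V\rho_t\big)\ddr x\ddr t+\Psi(\rho_T).
\end{equation}
Here $|\dot\rho_t|$ is the speed in the Wasserstein space, $f$ is convex, $V$ is a potential, and $\Psi$ is a final cost or a constraint. This is the dynamic transport problem of Benamou and Brenier \cite{BB} with a congestion term added, as in \cite{BJO}. It is also the variational form of a first-order Mean Field Game \cite{LL,HMC}, where each agent pays $V+f'(\rho_t)$ along its path. As this cost is only defined almost everywhere, the optimality of individual paths is a delicate matter. An upper bound on $\rho$ allows one to compare them with all other paths (see \cite{LS,SanNotes}).

For $V=0$, with bounded initial and final densities both prescribed, such a bound is due to P.-L.~Lions \cite{Lions}. Lavenant and Santambrogio \cite{LS} discovered that congestion creates boundedness: if $f$ is at least as convex as the entropy, then $\rho$ is bounded locally in $(0,T)$, whatever the data. They also obtained bounds up to $t=T$ for suitable final costs, and a version for weaker congestion. Their proof discretizes time, adds an entropic term, and derives from the discrete optimality conditions an approximate convexity in time of $\int\rho_t^m$. Moser iterations on $m$ follow, which require discrete Harnack and reverse Jensen inequalities. Finally, the discrete minimizers are shown to converge.

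A second proof of the interior bound, for prescribed $\rho_T$ and more general Hamiltonians, was given by Porretta \cite{Por}. It rests on Eulerian displacement convexity inequalities, which extend those of Gomes and Seneci \cite{GS}. These are computations on classical solutions. One therefore first solves an entropic regularization of the Mean Field Game system, through gradient estimates for a quasilinear elliptic equation in space-time with nonlinear boundary conditions, and then passes to weak solutions. For the entropy on Riemannian manifolds, see also \cite{BP}.

\bigskip

The purpose of this paper is to prove the three main theorems of \cite{LS} by working on the minimizer itself. We test its optimality against the curves
\begin{equation}\label{eq:competitor}
\rho^\eps_t=S_{\eps\chi(t)}\rho_t,
\end{equation}
where $\chi$ is a tent function and $S$ is the gradient flow of an energy $\U$. In place of the $L^m$ norms, we choose energies which only see the densities above a level $k$ and which are \emph{bounded} on the set of all probability measures. Because they are bounded, no a priori regularity of $\rho$ is needed, and thus no approximate problem. Because they are truncated, their behavior in time is controlled by comparison with one explicit function. A single iteration then covers the three theorems. The only PDE that we solve is a scalar uniformly parabolic one, which does not involve $f$, $V$ or $\Psi$.

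The ingredients have a history. Differentiating one functional along the gradient flow of another is the flow interchange technique of Matthes, McCann and Savar\'e \cite{MMS}. The idea that for \eqref{eq:intro} it gives a second-order inequality in time, with a Neumann condition at $T$, comes from \cite{LS}. Deformations of the form \eqref{eq:competitor} appear in Daneri and Savar\'e \cite{DS} and in Erbar, Maas and Renger \cite{EMR}. Baradat and Monsaingeon \cite{BM} used them, with the heat flow, to prove the convexity of the entropy along optimal curves without discretizing time. Monsaingeon, Tamanini and Vorotnikov \cite{MTV} used them with tent functions in metric spaces, and our Lemma \ref{lm:kinetic} is an elementary form of their main estimate. The iteration on levels is that of De Giorgi \cite{DG} and Stampacchia \cite{Sta}. What we add is the choice of energies which makes these tools fit together.

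Section \ref{sec:setting} fixes the notation and states the theorems. The differential inequality is proved in Section \ref{sec:flow} and turned into $L^\infty$ bounds in Section \ref{sec:iteration}. The construction of $S$ is classical in nature; it is given in the Appendix because our energies are degenerate and not superlinear.

\subsection{Structure of the proof}

The following formal computation is only meant as a guide. Let $\U(\rho)=\int U(\rho)$ be displacement convex, let $P(r)=rU'(r)-U(r)$ be its pressure, and set $u(t)=\U(\rho_t)$. The flow $S$ solves $\partial_s\sigma=\Delta P(\sigma)$. To first order in $\eps$, the deformation \eqref{eq:competitor} raises the kinetic energy by at most $\eps\int\chi''u$, and lowers the running cost by its dissipation along $S$. Optimality thus forces
\begin{equation}\label{eq:formal}
u''(t)\ge\int_\Omega\nabla P(\rho_t)\cdot\nabla\big(f'(\rho_t)+V\big).
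\end{equation}
Take $V=0$, $f''(r)=1/r$ and $U(r)=(r-k)_+^2$. The right-hand side is then $2\int|\nabla(\rho_t-k)_+|^2$. If the set $\{\rho_t>k\}$ carries a mass at most $y$, its volume is at most $y/k$, and Sobolev's inequality gives
\[
u''\ge\lambda^2u\qquad\text{with}\quad\lambda\simeq(k/y)^{1/d}.
\]
At the center of a time interval of length $2\delta$, the function $u$ is therefore smaller than its maximum by a factor $1/\cosh(\lambda\delta)\le C\delta^{-1}(y/k)^{1/d}$. As $u$ controls the mass above any higher level, we gain a power of $y$ each time we raise the level, and the mass vanishes at a finite level.

The actual proof differs from this sketch in three points.
\begin{itemize}
\item The function $(r-k)_+^2$ is replaced by one with linear growth, so that $0\le u\le1$.
\item The potential adds an error $Cy$ to the differential inequality, and the final cost gives $u'(T)\le Cy$. Both contribute $O(y/\lambda)$ to $u$, which is harmless.
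\item Weak congestion only changes the exponent $1/d$, provided that $\rho_t$ is bounded in a suitable $L^m$. This bound also follows from \eqref{eq:formal}.
\end{itemize}

\section{Notation and statement of the results}\label{sec:setting}

As in \cite{LS}, the set $\Omega\subset\R^d$ is the closure of a bounded convex open set with smooth boundary, normalized by $|\Omega|=1$. Its outward normal is $\mathbf n$. Absolutely continuous measures are identified with their densities. A probability density is called \emph{regular} if it is strictly positive and of class $C^1$ on $\Omega$.

\subsection{Curves and functionals in the Wasserstein space}

We refer to \cite{AGS,OTAM} for this subsection. The set $\Prob(\Omega)$ of probability measures, with the quadratic Wasserstein distance $W_2$, is a compact metric space whose topology is that of weak convergence. The kinetic energy of a continuous curve $\rho$ in $\Prob(\Omega)$ satisfies
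\begin{equation}\label{eq:action}
\int_{t'}^{t''}\frac12|\dot\rho_t|^2\ddr t=\sup_{t'=t_0<\dots<t_N=t''}\ \sum_{i=1}^N\frac{W_2^2(\rho_{t_{i-1}},\rho_{t_i})}{2(t_i-t_{i-1})},
\end{equation}
both sides being $+\infty$ unless $\rho$ is absolutely continuous with square-integrable speed.

Convex functions $h:[0,+\infty)\to\R$ are always understood to be continuous at $0$. For such a function and for $\mu\in\Prob(\Omega)$, with Lebesgue decomposition $\mu^{ac}+\mu^{sing}$, we write
\begin{equation}\label{eq:convention}
\int_\Omega h(\mu):=\int_\Omega h(\mu^{ac}(x))\ddr x+h'(+\infty)\,\mu^{sing}(\Omega).
\end{equation}
This functional is lower semicontinuous (l.s.c.) on $\Prob(\Omega)$, see \cite[Chapter 7]{OTAM}. We write $\sigma\preceq\mu$, and think of $\sigma$ as less concentrated than $\mu$, if
\[
\int_\Omega h(\sigma)\le\int_\Omega h(\mu)\qquad\text{for every convex }h.
\]

\subsection{The variational problem}

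Throughout the paper, $f:[0,+\infty)\to\R$ is convex, bounded from below and $C^2$ on $(0,+\infty)$; the potential $V:\Omega\to\R$ is Lipschitz; and $\Psi:\Prob(\Omega)\to\R\cup\{+\infty\}$ is l.s.c.\ and bounded from below. We set
\[
E(\mu):=\int_\Omega f(\mu)+\int_\Omega V\ddr\mu,\qquad
\A(\rho):=\int_0^T\frac12|\dot\rho_t|^2\ddr t+\int_0^TE(\rho_t)\ddr t+\Psi(\rho_T).
\]
We fix $\overline{\rho_0}\in\Prob(\Omega)$ and suppose that $\A$ is finite on some continuous curve starting from $\overline{\rho_0}$. From now on, $\rho$ denotes any minimizer of $\A$ among such curves; one exists by the direct method. The results involve the following assumptions.

\begin{asmp}[strong congestion]\label{as:strong}
For some $C_f,r_0>0$, one has $f''(r)\ge C_f/r$ whenever $r\ge r_0$.
\end{asmp}

\begin{asmp}[weak congestion]\label{as:weak}
For some $\alpha<-1$ and $C_f,r_0>0$, one has $f''(r)\ge C_fr^\alpha$ whenever $r\ge r_0$.
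\end{asmp}

\begin{asmp}[regular potential]\label{as:V}
One has $V\in C^{1,1}(\Omega)$ and $\nabla V\cdot\mathbf n\ge0$ on $\partial\Omega$.
\end{asmp}

\begin{asmp}[final cost]\label{as:Psi}
One has $\Psi(\mu)=\int_\Omega g(\mu)+\int_\Omega W\ddr\mu$, where $g$ is convex, $W\in C^{1,1}(\Omega)$, and $\nabla W\cdot\mathbf n\ge0$ on $\partial\Omega$.
\end{asmp}

In the next statements, the absolute continuity of $\rho_t$ is part of the conclusion, and $C$ does not depend on $t$.

\begin{theo}[strong congestion, interior bound]\label{th:interior}
Under Assumption \ref{as:strong}, for every $\kappa>d$ there is a constant $C$ such that
\[
\|\rho_t\|_{L^\infty}\le C\min(1,t,T-t)^{-\kappa}\qquad\text{for all }0<t<T.
\]
\end{theo}

\begin{theo}[strong congestion, bound up to the final time]\label{th:boundary}
Under Assumptions \ref{as:strong} and \ref{as:Psi}, for every $\kappa>d$ there is a constant $C$ such that
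\begin{equation}\label{eq:uptoT}
\|\rho_t\|_{L^\infty}\le C\min(1,t)^{-\kappa}\qquad\text{for all }0<t\le T.
\end{equation}
\end{theo}

\begin{theo}[weak congestion]\label{th:weak}
Let Assumptions \ref{as:weak}, \ref{as:V} and \ref{as:Psi} hold. Suppose that $\int_\Omega\overline{\rho_0}^{\,m}<+\infty$ for some $m\ge1$ with $m>d|\alpha+1|/2$, and that
\begin{equation}\label{eq:smallT}
(m-1)\Lambda\,T(T+2)\le1,\qquad\text{where }\Lambda:=\max(\|\Delta V\|_\infty,\|\Delta W\|_\infty).
\end{equation}
Then $\int_\Omega\rho_t^m\le2\int_\Omega\overline{\rho_0}^{\,m}$ for all $t\in[0,T]$, and for every $\kappa>2dm/(2m-d|\alpha+1|)$ there is a constant $C$ such that \eqref{eq:uptoT} holds.
\end{theo}

\begin{remark}
These statements contain the three main theorems of \cite{LS} (Theorems 2.10--2.12 of the arXiv version). Both strong congestion hypotheses used there imply Assumption \ref{as:strong}; this form of the hypothesis, and a polynomial rate in time, already appear in \cite{Por}. If the exponent $m_0$ of the weak congestion theorem of \cite{LS} is at most $1$, one takes $m=1$. By the convention \eqref{eq:convention}, Theorem \ref{th:weak} then requires nothing of $\overline{\rho_0}$ or $T$.
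\end{remark}

Assumptions \ref{as:V} and \ref{as:Psi} on the potentials enter through one integration by parts. If $Z\in C^{1,1}(\Omega)$ satisfies $\nabla Z\cdot\mathbf n\ge0$ on $\partial\Omega$, then
\begin{equation}\label{eq:ibp}
\int_\Omega\nabla p\cdot\nabla Z\ge-\|\Delta Z\|_\infty\int_\Omega p\qquad\text{for every nonnegative }p\in C^1(\Omega).
\end{equation}

\section{Flow interchange estimate in continuous time}\label{sec:flow}

\subsection{Bounded energies and their flows}

\begin{defi}
A function $U:[0,+\infty)\to\R$ is \emph{admissible} if it is $C^4$ on $(0,+\infty)$, $U(0)=0$, and $U(r)=r\phi(r^{-1/d})$ for $r>0$, where $\phi:[0,+\infty)\to[0,+\infty)$ is convex and nonincreasing. Its energy and its pressure are
\[
\U(\mu):=\int_\Omega U(\mu),\qquad P(r):=rU'(r)-U(r)=-\tfrac1d\,r^{1-1/d}\phi'(r^{-1/d}).
\]
\end{defi}

This is McCann's condition \cite{McC}, with the additional requirement that $\phi(0)$ be finite. The last formula shows that $P$ is nonnegative and nondecreasing. Since $U''(r)=P'(r)/r$, the function $U$ is convex, and $U'(+\infty)=\phi(0)$. Hence $\U$ is l.s.c.\ and $0\le\U\le\phi(0)$ on the whole of $\Prob(\Omega)$.

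The next lemma lists what we need about the equation $\partial_s\sigma=\Delta P(\sigma)$ with no-flux boundary conditions. It is proved in Appendix \ref{appendix} by vanishing viscosity.

\begin{lm}\label{lm:flow}
Let $U$ be admissible. There is a continuous map $(s,\mu)\mapsto S_s\mu$ from $[0,+\infty)\times\Prob(\Omega)$ to $\Prob(\Omega)$ such that, for all $s,s'\ge0$ and $\mu,\mu'\in\Prob(\Omega)$:
\begin{enumerate}
\item[(i)] $S_0\mu=\mu$ and $S_s\mu\preceq\mu$.
\item[(ii)] $\frac12W_2^2(S_s\mu,S_{s'}\mu')\le\frac12W_2^2(\mu,\mu')+(s'-s)\big(\U(S_s\mu)-\U(S_{s'}\mu')\big)$.
\item[(iii)] Let $H(\nu)=\int_\Omega h(\nu)+\int_\Omega Z\ddr\nu$, with $h$ convex and $C^2$ on $(0,+\infty)$ and $Z$ Lipschitz. If $\lambda,B\ge0$ are such that
\[
\int_\Omega\nabla P(\sigma)\cdot\nabla\big(h'(\sigma)+Z\big)\ge\lambda^2\U(\sigma)-B\qquad\text{for every regular }\sigma\preceq\mu,
\]
then $H(S_s\mu)\le H(\mu)+s\big(B-\lambda^2\U(S_s\mu)\big)$.
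\end{enumerate}
\end{lm}

For the rest of this section we fix an admissible $U$. Given $\eps>0$ and a continuous function $\chi\ge0$ on $[0,T]$ with $\chi(0)=0$, we set
\[
u(t):=\U(\rho_t),\qquad\rho^\eps_t:=S_{\eps\chi(t)}\rho_t,\qquad u_\eps(t):=\U(\rho^\eps_t).
\]
The curve $\rho^\eps$ is continuous and starts from $\overline{\rho_0}$, so that $\A(\rho)\le\A(\rho^\eps)$. The functions $u$ and $u_\eps$ are bounded and l.s.c., they coincide where $\chi=0$, and $\liminf_{\eps\to0}u_\eps(t)\ge u(t)$ for every $t$.

\begin{lm}\label{lm:kinetic}
If $\chi$ is affine with slope $p$ on $[t',t'']$, then
\[
\int_{t'}^{t''}\frac12|\dot\rho^\eps_t|^2\ddr t\le\int_{t'}^{t''}\frac12|\dot\rho_t|^2\ddr t+\eps p\,\big(u_\eps(t')-u_\eps(t'')\big).
\]
\end{lm}

\begin{proof}
For any subdivision $(t_i)$ of $[t',t'']$, Lemma \ref{lm:flow}(ii) gives
\[
\frac{W_2^2(\rho^\eps_{t_{i-1}},\rho^\eps_{t_i})}{2(t_i-t_{i-1})}\le\frac{W_2^2(\rho_{t_{i-1}},\rho_{t_i})}{2(t_i-t_{i-1})}+\eps p\,\big(u_\eps(t_{i-1})-u_\eps(t_i)\big).
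\]
The last terms telescope when we sum over $i$, and we conclude by \eqref{eq:action}.
\end{proof}

\subsection{Interior flow interchange}

For a closed interval $I\subset[0,T]$ of positive length, let $\mathcal D(I)$ be the set of regular densities $\sigma$ such that $\sigma\preceq\rho_t$ for some $t\in I$. The rigorous form of \eqref{eq:formal} is the following. Its hypothesis only concerns regular densities, so that we never differentiate $\rho_t$.

\begin{prop}\label{prop:interior}
Let $\lambda,B\ge0$ be such that
\begin{equation}\label{eq:hypinterior}
\int_\Omega\nabla P(\sigma)\cdot\nabla\big(f'(\sigma)+V\big)\ge\lambda^2\U(\sigma)-B\qquad\text{for all }\sigma\in\mathcal D(I).
\end{equation}
Then $u$ is continuous on $I$, and $u''\ge\lambda^2u-B$ in the sense of distributions in the interior of $I$.
\end{prop}

\begin{proof}
Let $[t_0-\tau,t_0+\tau]\subset I$ and $\chi(t)=(\tau-|t-t_0|)_+$. The curves $\rho^\eps$ and $\rho$ have the same final value. We bound the kinetic energy of $\rho^\eps$ by Lemma \ref{lm:kinetic}, on each side of $t_0$, and its running cost by Lemma \ref{lm:flow}(iii) with $H=E$. This gives
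\[
0\le\frac{\A(\rho^\eps)-\A(\rho)}{\eps}\le u(t_0-\tau)+u(t_0+\tau)-2u_\eps(t_0)+\int_I\chi\,(B-\lambda^2u_\eps).
\]
Letting $\eps\to0$, with Fatou's lemma for the integral, we get
\[
u(t_0-\tau)+u(t_0+\tau)-2u(t_0)\ge\int_I\chi\,(\lambda^2u-B).
\]
Take $q\in C^{1,1}(I)$ with $q''=\lambda^2u-B$ a.e. The right-hand side equals $q(t_0-\tau)+q(t_0+\tau)-2q(t_0)$, so $u-q$ is midpoint convex. Being also finite and l.s.c., it is convex and continuous on the closed interval $I$.
\end{proof}

\subsection{Boundary flow interchange}

Under \eqref{eq:hypinterior} the function $u(t)+Bt^2/2$ is convex on $I$, so $u$ has one-sided derivatives. Half a tent gives a bound on the derivative at the final time.

\begin{prop}\label{prop:boundary}
In addition to \eqref{eq:hypinterior}, suppose that $T\in I$, that Assumption \ref{as:Psi} holds, and that
\begin{equation}\label{eq:hypboundary}
\int_\Omega\nabla P(\sigma)\cdot\nabla W\ge-B\qquad\text{for all }\sigma\in\mathcal D(I).
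\end{equation}
Then $u'(T^-)\le B$.
\end{prop}

\begin{proof}
Let $[T-\tau,T]\subset I$ and $\chi(t)=(t-T+\tau)_+$. We have $\int g(\rho^\eps_T)\le\int g(\rho_T)$ by Lemma \ref{lm:flow}(i), and $\int W\ddr\rho^\eps_T\le\int W\ddr\rho_T+\eps\tau B$ by Lemma \ref{lm:flow}(iii) with $h=0$, $Z=W$ and $\lambda=0$. The other terms of $\A$ are estimated as before, and
\[
0\le\frac{\A(\rho^\eps)-\A(\rho)}{\eps}\le u(T-\tau)-u_\eps(T)+\frac{B\tau^2}2+B\tau.
\]
We let $\eps\to0$, divide by $\tau$, and let $\tau\to0$.
\end{proof}

\section{De Giorgi-like iteration}\label{sec:iteration}

To treat all cases together, we suppose in Subsections \ref{sub:truncated} and \ref{sub:levels} that there are $a\ge0$, $m\ge1$ and $C_f,r_0,M>0$ such that
\begin{equation}\label{eq:H}\tag{H}
\begin{cases}
f''(r)\ge C_fr^{-1-a}\ \text{ for }r\ge r_0,\\
m>ad/2\ \text{ and }\ \int_\Omega\rho_t^m\le M\ \text{ for all }t\in[0,T],\\
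a=0\ \text{ or Assumption \ref{as:V} holds.}
\end{cases}
\end{equation}
The reader may keep in mind the strong congestion case, where $a=0$ and $m=M=1$. We fix $\gamma\in(0,\frac1{2d}]$ so small that
\[
\theta:=\frac1d-\frac bm>0,\qquad\text{where }b:=\frac{a+\gamma}2.
\]
The positive constants $c$ and $C$ may change from line to line. They depend only on $\Omega$, $\gamma$, $V$, the constants in \eqref{eq:H}, and on $W$ when Assumption \ref{as:Psi} is in force.

\subsection{Truncated energies}\label{sub:truncated}

For a level $k\ge k_*:=\max(2,r_0)$ we define
\[
U_k(r):=r\,w^5,\qquad\text{where }w=w(r):=\big(1-(k/r)^\gamma\big)_+.
\]
The only role of the fifth power is to make $U_k$ of class $C^4$. This function is admissible, because $\phi(\ell)=(1-k^\gamma\ell^{\gamma d})_+^5$ is convex and nonincreasing when $\gamma d\le1$. Its energy $\U_k$ takes values in $[0,1]$ and is nonincreasing in $k$. Moreover, $\U_k(\mu)=0$ if and only if $\mu$ has a density bounded by $k$.

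The pressure $P_k$ vanishes for $r\le k$. For $r>k$ we have $rw'=\gamma(1-w)$, hence
\[
P_k=5\gamma\,r\,w^4(1-w),\qquad P_k'=5\gamma\,w^3(1-w)\big[4\gamma(1-w)+(1-\gamma)w\big].
\]
The bracket lies between $\gamma$ and $2$, and $r^{-\gamma}\le1-w\le1$. Therefore
\begin{equation}\label{eq:Pk}
P_k\le Cr\qquad\text{and}\qquad c\,w^3r^{-\gamma}\le P_k'\le C\qquad\text{for }r>k.
\end{equation}

\begin{lm}\label{lm:dissipation}
Let $k\ge k_*$ and $y>0$. If $\sigma$ is regular, $\int_\Omega\sigma^m\le M$ and $\int_{\{\sigma>k\}}\sigma\le y$, then
\[
\int_\Omega\nabla P_k(\sigma)\cdot\nabla\big(f'(\sigma)+V\big)\ge c\,(k/y)^{2\theta}\,\U_k(\sigma)-Cy.
\]
Under Assumption \ref{as:Psi}, one also has $\int_\Omega\nabla P_k(\sigma)\cdot\nabla W\ge-Cy$.
\end{lm}

\begin{proof}
Set $D:=\int_\Omega P_k'(\sigma)f''(\sigma)|\nabla\sigma|^2$. We begin with the potentials. Since $\int P_k(\sigma)\le Cy$ by \eqref{eq:Pk}, inequality \eqref{eq:ibp} proves the claim on $W$, and the same bound for $V$ under Assumption \ref{as:V}. If instead $a=0$, then $P_k'/f''\le Cr$ for $r>k$, and Young's inequality gives
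\[
\int_\Omega\nabla P_k(\sigma)\cdot\nabla V\ge-\frac D2-\frac{\|\nabla V\|_\infty^2}2\int_{\{\sigma>k\}}\frac{P_k'(\sigma)}{f''(\sigma)}\ge-\frac D2-Cy.
\]
In both cases, it remains to show that $D\ge c\,(k/y)^{2\theta}\U_k(\sigma)$.

Let $\zeta(r):=r^{-b}U_k(r)=r^{1-b}w^5$. For $r>k$ we have $|\zeta'|\le Cr^{-b}w^4$, so that, by \eqref{eq:Pk} and \eqref{eq:H},
\[
|\zeta'|^2\le C\,(rw^5)\,(w^3r^{-\gamma})\,r^{-1-a}\le C\,U_k\,P_k'\,f''.
\]
The function $\zeta(\sigma)$ vanishes on at least half of $\Omega$, as $k\ge2$. The Sobolev--Poincar\'e inequality in $W^{1,1}(\Omega)$ and the Cauchy--Schwarz inequality thus yield
\[
\|\zeta(\sigma)\|_{L^{d/(d-1)}}\le C\int_\Omega|\nabla\zeta(\sigma)|\le C\sqrt{\U_k(\sigma)D},
\]
with the $L^\infty$ norm on the left if $d=1$. Finally $|\{\sigma>k\}|\le y/k$, and H\"older's inequality with $\frac{d-1}d+\frac bm+\theta=1$ gives
\[
\U_k(\sigma)=\int_{\{\sigma>k\}}\zeta(\sigma)\,\sigma^b\le\|\zeta(\sigma)\|_{L^{d/(d-1)}}\,M^{b/m}\,(y/k)^\theta\le C\,(y/k)^\theta\sqrt{\U_k(\sigma)D}.\qedhere
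\]
\end{proof}

\subsection{Iteration on the levels}\label{sub:levels}

Set $\delta(t):=\min(1,t)$ if Assumption \ref{as:Psi} holds, and $\delta(t):=\min(1,t,T-t)$ otherwise. We first go from one level to a higher one.

\begin{prop}\label{prop:onestep}
Suppose \eqref{eq:H}. Let $k_*\le k<k'$, $t_0\in[0,T]$, $0<\tau\le\delta(t_0)$ and $Y>0$. If $\U_k(\rho_t)\le Y$ for all $t\in I:=[t_0-\tau,t_0+\tau]\cap[0,T]$, then
\[
\U_{k'}(\rho_{t_0})\le\frac{C}{\tau k^\theta}\Big(1-\frac k{k'}\Big)^{-10}\,Y^{1+\theta}.
\]
\end{prop}

\begin{proof}
For $r>k'$ we have $1-(k/r)^\gamma\ge\gamma(1-k/k')$. Every $\sigma\in\mathcal D(I)$ satisfies $\int\sigma^m\le M$ and $\U_k(\sigma)\le Y$, hence also
\[
\int_{\{\sigma>k'\}}\sigma\le y:=\big(\gamma(1-k/k')\big)^{-5}\,Y.
\]
By Lemma \ref{lm:dissipation}, the results of Section \ref{sec:flow} apply to $u(t)=\U_{k'}(\rho_t)$ with $\lambda=c(k/y)^\theta$ and $B=Cy$. Thus $u$ is continuous on $I$ and $u''\ge\lambda^2u-B$. If $t_0+\tau>T$, then Assumption \ref{as:Psi} holds and $u'(T^-)\le B$. Moreover $u\le Y\le y$ on $I$. We compare $u$ with
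\[
v(t):=\frac B{\lambda^2}+\frac B\lambda\,e^{\lambda(t-T)}+y\,\frac{\cosh(\lambda(t-t_0))}{\cosh(\lambda\tau)},
\]
which satisfies $v''=\lambda^2v-B$, $v(t_0\pm\tau)\ge y$ and $v'(T)\ge B$.

The difference $z=u-v$ satisfies $z''\ge\lambda^2z$. It is nonpositive at the left end of $I$, and at the right end either $z$ or its left derivative is nonpositive. This forces $z\le0$. Indeed, on a maximal interval where $z>0$, the function $z$ would be convex and start from $0$. It would then end with positive value and positive slope, which is impossible both inside $I$ and at its right end.

If $\lambda\ge1$ we deduce, as $\tau\le1$,
\[
u(t_0)\le\frac B{\lambda^2}+\frac B\lambda+\frac y{\cosh(\lambda\tau)}\le\frac{Cy}{\lambda\tau}.
\]
If $\lambda<1$, the bound $u(t_0)\le y/(\lambda\tau)$ is immediate from $u\le y$. It only remains to insert the values of $\lambda$ and $y$, and to use $\theta\le1$.
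\end{proof}

\begin{prop}\label{prop:Linfty}
Suppose \eqref{eq:H}. Then $\|\rho_{t_*}\|_{L^\infty}\le C\delta(t_*)^{-1/\theta}$ for every $t_*\in[0,T]$ with $\delta(t_*)>0$.
\end{prop}

\begin{proof}
Write $\delta=\delta(t_*)$. For $K\ge k_*$ to be chosen, set $k_n:=(2-2^{-n})K$ and $Y_n:=2^{-11n/\theta}$. We claim that, for every $n\ge0$,
\[
\U_{k_n}(\rho_t)\le Y_n\qquad\text{for all }t\in[0,T]\text{ with }|t-t_*|\le2^{-n}\delta.
\]
This is true for $n=0$, since $Y_0=1$. Suppose it is true for $n$, and let $t_0\in[0,T]$ satisfy $|t_0-t_*|\le\tau:=2^{-n-1}\delta$. Then $\delta(t_0)\ge\delta-\tau\ge\tau$ and $1-k_n/k_{n+1}\ge2^{-n-2}$, so Proposition \ref{prop:onestep} gives
\[
\U_{k_{n+1}}(\rho_{t_0})\le\frac{C\,2^{11n}}{\delta K^\theta}\,Y_n^{1+\theta}=\frac{C\,2^{11/\theta}}{\delta K^\theta}\,Y_{n+1}.
\]
The claim follows if $K$ is a large enough multiple of $\delta^{-1/\theta}$. In particular $\U_{2K}(\rho_{t_*})\le Y_n$ for all $n$. Hence $\U_{2K}(\rho_{t_*})=0$, that is, $\rho_{t_*}$ has a density bounded by $2K$.
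\end{proof}

\subsection{The strong congestion case}

\begin{proof}[Proof of Theorems \ref{th:interior} and \ref{th:boundary}]
Under Assumption \ref{as:strong}, condition \eqref{eq:H} holds with $a=0$ and $m=M=1$. We choose $\gamma$ so small that $\theta=\frac1d-\frac\gamma2\ge\frac1\kappa$, and apply Proposition \ref{prop:Linfty}.
\end{proof}

\subsection{The weak congestion case}

Here we must first propagate the $L^m$ bound. As in \cite{LS}, we combine the differential inequality with the conditions at both ends of $[0,T]$.

\begin{proof}[Proof of Theorem \ref{th:weak}]
The bound on $\int\rho_t^m$ is trivial if $m=1$. If $m>1$, consider for $\eta>0$ the admissible function
\[
U(r):=r\,\big(r^{-1/d}+\eta\big)^{-d(m-1)},\qquad\text{for which}\quad P(r)=\frac{(m-1)\,U(r)}{1+\eta\, r^{1/d}}\le(m-1)\,U(r).
\]
Let $u(t)=\U(\rho_t)$ and $u^*:=\sup_{[0,T]}u$, which is finite because $\U$ is bounded. Every $\sigma\in\mathcal D([0,T])$ satisfies $\int P(\sigma)\le(m-1)u^*$. By \eqref{eq:ibp} and $P'f''\ge0$, conditions \eqref{eq:hypinterior} and \eqref{eq:hypboundary} hold on $[0,T]$ with $\lambda=0$ and $B=(m-1)\Lambda u^*$. Thus $u$ is continuous on $[0,T]$, with $u''\ge-B$ and $u'(T^-)\le B$. It follows that $u'(t)\le B(1+T-t)$ a.e., and by \eqref{eq:smallT}
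\[
u^*\le u(0)+\frac{B\,T(T+2)}2\le\int_\Omega\overline{\rho_0}^{\,m}+\frac{u^*}2.
\]
Hence $\U(\rho_t)\le M:=2\int\overline{\rho_0}^{\,m}$ for all $t$. As $\eta$ decreases to $0$, the function $U(r)$ increases to $r^m$ and $U'(+\infty)$ increases to $+\infty$. By monotone convergence, $\int\rho_t^m\le M$.

Condition \eqref{eq:H} now holds with $a=|\alpha+1|$. As $\gamma\to0$, the exponent $1/\theta$ tends to $2dm/(2m-d|\alpha+1|)$, and Proposition \ref{prop:Linfty} gives \eqref{eq:uptoT}.
\end{proof}

\appendix

\section{Construction of the flow}\label{appendix}

We prove Lemma \ref{lm:flow}, following the usual treatment of nonlinear diffusions as gradient flows \cite{Otto,AGS,DS}. We rely on four classical facts. For absolutely continuous $\sigma,\xi\in\Prob(\Omega)$, we denote by $\T_\sigma^\xi$ the optimal transport map from $\sigma$ to $\xi$.

\begin{enumerate}
\item[(F1)] \emph{Heat flow} (\cite{Dav}, \cite[Chapter 11]{AGS}). Let $\Phi_s$ be the Neumann heat flow on the convex set $\Omega$. For $s>0$ and $\mu\in\Prob(\Omega)$, the density $\Phi_s\mu$ is smooth, strictly positive, has zero normal derivative, and is bounded independently of $\mu$. The map $\Phi_s$ is $1$-Lipschitz for $W_2$, and $\Phi_s\mu\to\mu$ as $s\to0$. Moreover $\Phi_s\mu\preceq\mu$, by Jensen's inequality for $\mu^{ac}$ and by $h(r+r')\le h(r)+h'(+\infty)r'$ for $\mu^{sing}$.

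\item[(F2)] \emph{Nondegenerate diffusion} (\cite[Chapter V, \S7]{LSU} and the maximum principle). Let $Q\in C^3((0,+\infty))$ with $Q'>0$, and let $\sigma_0$ be smooth and strictly positive on $\Omega$, with zero normal derivative. Then the problem $\partial_s\sigma=\Delta Q(\sigma)$, $\nabla\sigma\cdot\mathbf n=0$, has a unique global solution starting from $\sigma_0$ which is $C^1$ in $s$ and $C^2$ in $x$ up to the boundary. It stays between $\min\sigma_0$ and $\max\sigma_0$.

\item[(F3)] \emph{Displacement convexity} \cite{McC}. If $h(0)=0$ and $\ell\mapsto\ell^dh(\ell^{-d})$ is convex and nonincreasing on $(0,+\infty)$, then $\int h(\sigma^\tau)$ is a convex function of $\tau\in[0,1]$, where $\sigma^\tau:=((1-\tau)\Id+\tau\T_\sigma^\xi)_\#\sigma$. The measures $\sigma^\tau$ are absolutely continuous.

\item[(F4)] \emph{Derivative of the distance} \cite[Theorem 5.24 and Corollary 5.25]{OTAM}. Let $\sigma_s$ and $\xi_s$ be continuous curves of probability densities solving the continuity equation with no-flux conditions, with bounded velocity fields $\mathbf v_s$ and $\mathbf w_s$. Then $W_2^2(\sigma_s,\xi_s)$ is Lipschitz in $s$ and, for a.e.\ $s$,
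\[
\frac{\mathrm d}{\mathrm ds}\frac12W_2^2(\sigma_s,\xi_s)=\int_\Omega(\Id-\T_{\sigma_s}^{\xi_s})\cdot\mathbf v_s\,\sigma_s+\int_\Omega(\Id-\T_{\xi_s}^{\sigma_s})\cdot\mathbf w_s\,\xi_s.
\]
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lm:flow}]
For $n\ge1$, choose $\eta_n>0$ so small that, for every $\mu\in\Prob(\Omega)$, the density $\Phi_{1/n}\mu$ belongs to
\[
\mathcal R_n:=\Big\{\xi\text{ regular}\ :\ \eta_n\int_\Omega\xi^2\le\frac1n\Big\}.
\]
Let $U^n(r):=U(r)+\eta_nr\log r$, with energy $\U^n$ and pressure $P^n(r)=P(r)+\eta_nr$. Since $0\le\int\xi\log\xi\le\int\xi^2$, we have $\U\le\U^n\le\U+1/n$ on $\mathcal R_n$. Let $\sigma_s=S^n_s\mu$ be the solution given by (F2) with $Q=P^n$ and $\sigma_0=\Phi_{1/n}\mu$.

\medskip
\emph{Step 1: dissipation.} For $H$ as in (iii), an integration by parts gives
\begin{equation}\label{eq:chain}
\frac{\mathrm d}{\mathrm ds}H(\sigma_s)=-\int_\Omega\big(\nabla P(\sigma_s)+\eta_n\nabla\sigma_s\big)\cdot\nabla\big(h'(\sigma_s)+Z\big).
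\end{equation}
Taking $Z=0$, we see that $\int h(\sigma_s)$ is nonincreasing. This extends to every convex $h$ by mollification on the range of $\sigma$, which lies in a compact subset of $(0,+\infty)$. Hence $\sigma_s\in\mathcal R_n$ and
\begin{equation}\label{eq:monotone}
\sigma_{s'}\preceq\sigma_s\preceq\mu\qquad\text{for }s\le s'.
\end{equation}
The choice $h(r)=r^2$, $Z=0$ also gives $\int_0^\infty\!\int_\Omega|\eta_n\nabla\sigma_s|^2\le1/n$. Now suppose that the hypothesis of (iii) holds. We integrate \eqref{eq:chain}, drop the term $-\eta_nh''|\nabla\sigma|^2$, and use \eqref{eq:monotone} and the Cauchy--Schwarz inequality to obtain
\begin{equation}\label{eq:dissn}
H(\sigma_s)+s\lambda^2\U(\sigma_s)\le\int_\Omega h(\mu)+\int_\Omega Z\,\Phi_{1/n}\mu+sB+\|\nabla Z\|_\infty\sqrt{s/n}.
\end{equation}

\emph{Step 2: distances.} We recall the tangent inequality for $\U^n$, with the argument used in \cite{LS}. For regular $\sigma$ and $\xi$ and for $0<\tau\le1$, fact (F3) and the convexity of $U^n$ give
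\[
\U^n(\xi)-\U^n(\sigma)\ge\frac{\U^n(\sigma^\tau)-\U^n(\sigma)}\tau\ge\frac1\tau\int_\Omega(U^n)'(\sigma)\,(\sigma^\tau-\sigma).
\]
The function $(U^n)'(\sigma)$ is $C^1$, and its gradient is $\nabla P^n(\sigma)/\sigma$. Letting $\tau\to0$, we get
\begin{equation}\label{eq:tangent}
\U^n(\xi)-\U^n(\sigma)\ge\int_\Omega\nabla P^n(\sigma)\cdot(\T_\sigma^\xi-\Id).
\end{equation}
The velocity of $\sigma_s$ is $-\nabla P^n(\sigma_s)/\sigma_s$. If we apply (F4) to two solutions and bound each integral by \eqref{eq:tangent}, the two bounds cancel. Together with (F1), this proves
\begin{equation}\label{eq:contraction}
W_2(S^n_s\mu,S^n_s\mu')\le W_2(\mu,\mu').
\end{equation}
If we apply (F4) to $\sigma_s$ and a constant curve $\xi\in\mathcal R_n$, we get $\frac{\mathrm d}{\mathrm ds}\frac12W_2^2(\sigma_s,\xi)\le\U(\xi)+\frac1n-\U(\sigma_s)$. As $\U(\sigma_s)$ is nonincreasing, it follows that for $s\le s'$
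\begin{equation}\label{eq:evi}
\frac12W_2^2(S^n_{s'}\mu,\xi)\le\frac12W_2^2(S^n_s\mu,\xi)+(s'-s)\Big(\U(\xi)+\frac1n-\U(S^n_{s'}\mu)\Big).
\end{equation}

\emph{Step 3: the limit.} With $\xi=S^n_s\mu$, inequality \eqref{eq:evi} gives $W_2^2(S^n_{s'}\mu,S^n_s\mu)\le2(\phi(0)+1)(s'-s)$. In view of \eqref{eq:contraction}, the maps $(s,\mu)\mapsto S^n_s\mu$ are equicontinuous. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a continuous map $S$, and $S_0\mu=\lim\Phi_{1/n}\mu=\mu$. By lower semicontinuity, \eqref{eq:monotone} gives (i) and \eqref{eq:dissn} gives (iii).

Inequality (ii) is unchanged when $(s,\mu)$ and $(s',\mu')$ are exchanged, so we may suppose $s\le s'$. We write \eqref{eq:evi} for the datum $\mu'$ and for $\xi=\Phi_{1/n}S_s\mu$, which converges to $S_s\mu$ and satisfies $\U(\xi)\le\U(S_s\mu)$. As $\U$ is l.s.c., we obtain in the limit
\[
\frac12W_2^2(S_{s'}\mu',S_s\mu)\le\frac12W_2^2(S_s\mu',S_s\mu)+(s'-s)\big(\U(S_s\mu)-\U(S_{s'}\mu')\big).
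\]
The first term on the right is at most $\frac12W_2^2(\mu,\mu')$ by \eqref{eq:contraction}, and (ii) is proved.
\end{proof}

\end{document}
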